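\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\Exp}{{\rm Exp}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of duality]{A short proof of the duality between coalescence times and exit points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pimentel's duality formula, which expresses the law of a coalescence time in exponential last-passage percolation through the exit points of the stationary model. The formula is obtained from an almost sure identity in one quadrant. The main step shows that equilibrium competition interfaces cannot drift away from the diagonal, because they are symmetric in law, do not cross, and are nearly independent when started far apart. Busemann functions, the exclusion process and the shape theorem do not enter the argument.
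\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
In planar last-passage percolation (LPP) with exponential weights, the semi-infinite geodesics in a fixed direction merge with one another \cite{Co,FePi}. Pimentel \cite[Theorem 1]{Pi} found an exact formula for the time that two of them take to do so. Its distribution function is the probability that an interval contains no exit point of the stationary model. He deduced lower bounds on coalescence times with the exponent $3/2$, and Sepp\"al\"ainen and Shen \cite{SeSh} later used the duality to obtain two-sided estimates.

The proof in \cite{Pi} passes through Busemann functions. Their law is identified with that of the stationary model by results of Cator and Pimentel \cite{CaPi}, and time reversal of a Palm version of the exclusion process then shows that the geodesic tree is self-dual. Sepp\"al\"ainen \cite{Se} proved self-duality without the exclusion process, and this is the simplest earlier route that we know. It still requires the construction of Busemann functions and the identification of their law, by comparison with stationary models. The direction of the resulting geodesics is controlled by the shape theorem and an ergodic theorem for cocycles.

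The proof below needs none of these steps. We begin with the stationary model and read off from it a new i.i.d.\ environment, in which every competition interface is a geodesic. The difficulty is to show that these are the geodesics of the \emph{diagonal} direction. For this it is enough that each interface return infinitely often to some line of slope one, and we deduce this recurrence from symmetry and non-crossing (Lemma \ref{lem:rec}). The only facts about LPP that we quote in the proof are those needed to define the coalescence time.

Our contribution is the recurrence argument and its use in place of Busemann functions. The other ingredients are known, and we include their short proofs. The new environment and Lemma \ref{lem:burke} are due to Bal\'azs, Cator and Sepp\"al\"ainen \cite[Section 4]{BaCaSe}, who also related the interface in a rectangle to a geodesic of the reversed model. Competition interfaces, and the way they separate geodesics, come from Ferrari and Pimentel \cite{FePi}. Ferrari, Martin and Pimentel \cite[Section 4.2]{FeMaPi} showed that an equilibrium interface has the law of a semi-infinite geodesic, which is the closest precursor of Lemma \ref{lem:geo}. The telescoping sum in that lemma is the usual one for Busemann geodesics \cite{GeRaSe,Se}. Planar order and translation invariance have also been used to study directions of coalescing paths in general settings \cite{AhHo,ChKr}.

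\subsection*{Overview}
Section \ref{sec:dual} contains the definitions and statements, and Section \ref{sec:proofs} the whole proof. Section \ref{sec:final} records the resulting tail bound and discusses the scope of the method.

\subsection{The duality formula and its pathwise version}\label{sec:dual}
Write $\xx=(x(1),x(2))$, $\ee_1=(1,0)$, $\ee_2=(0,1)$, $\dd=(1,1)$ and $\ZZ_+=\{0,1,\dots\}$. Points are ordered coordinatewise, and $\Exp(\rho)$ is the exponential law of rate $\rho$. In an environment $\omega=\{W_\xx\}$, a path $(\xx_0,\dots,\xx_k)$ with steps in $\{\ee_1,\ee_2\}$ has passage time $W_{\xx_1}+\dots+W_{\xx_k}$. For $\xx\leq\yy$, let $L_\omega(\xx,\yy)$ be the largest passage time of such a path from $\xx$ to $\yy$. The \emph{geodesic} $\gamma_\omega(\xx,\yy)$ is the path that attains it, and is a.s.\ unique in all the environments below.

Let the weights be i.i.d.\ $\Exp(1)$. In \cite{Pi}, following \cite{Co,FePi}, the \emph{semi-infinite geodesic} $\gamma_\omega(\xx)$ is defined as the common limit of the geodesics from $\xx$ to points that go to infinity with asymptotic slope one. We use only the following case of the definition: almost surely,
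\begin{equation}\label{limit}
\gamma_\omega(\xx)=\lim_{n\to\infty}\gamma_\omega\big(\xx,\xx+(n+j,n)\big)\quad\mbox{for all $\xx$ and all $j\in\ZZ$}\,.
\end{equation}
Convergence here means eventual agreement on each finite set. Almost surely any two of these paths meet, and they coincide from their first common vertex on. For $m\geq 1$, the \emph{coalescence time} $T_m=T_m(\omega)$ is the second coordinate of the first common vertex of $\gamma_\omega((m,0))$ and $\gamma_\omega((0,m))$. It depends only on the weights in $\ZZ_+^2$.

The stationary model is given by independent weights $\bar\omega=\{\bar W_\xx:\xx\in\ZZ_+^2\}$. The weight at the origin is $0$, the other weights on the two axes are $\Exp(1/2)$, and the remaining ones are $\Exp(1)$. Put $\bar L(\xx):=L_{\bar\omega}(\0,\xx)$. The \emph{exit point} $Z(\xx)$ records the last vertex of $\gamma_{\bar\omega}(\0,\xx)$ on the axes: it equals $k$ if this vertex is $(k,0)$, and $-k$ if it is $(0,k)$. For $n\geq 1$, let
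$$\calZ_n(A):=\#\big(A\cap\{Z(x,n):x=1,2,\dots\}\big)$$
count the exit points in $A$ that are used by row $n$.

\begin{thm}[Pimentel]\label{thm:dual}
For all integers $n>m>0$,
\begin{equation}\label{dual}
\P\left(T_m<n\right)=\P\left(\calZ_n([-m,m])=0\right)\,.
\end{equation}
\end{thm}

We will realize the two sides as probabilities of the same event. Define the \emph{dual environment} $\omega^*=\{Y_\xx:\xx\in\ZZ_+^2\}$ by
\begin{equation}\label{defY}
Y_\xx:=\min\{\bar L(\xx+\ee_1),\bar L(\xx+\ee_2)\}-\bar L(\xx)\,.
\end{equation}

\begin{thm}\label{thm:path}
The weights $Y_\xx$ are i.i.d.\ $\Exp(1)$. Almost surely, for all $n>m>0$,
\begin{equation}\label{path}
T_m(\omega^*)<n\quad\Longleftrightarrow\quad\calZ_n([-m,m])=0\,.
\end{equation}
\end{thm}

\subsection*{A few words about the proof}
Almost surely, distinct paths from $\0$ have distinct passage times in $\bar\omega$, and we work on this event throughout. The \emph{competition interface} $\varphi^\xx=(\varphi^\xx_k)_{k\geq0}$ starts at $\xx\in\ZZ_+^2$ and moves from each vertex $\yy$ to whichever of $\yy+\ee_1$ and $\yy+\ee_2$ has the smaller value of $\bar L$. We show that $\varphi^\xx=\gamma_{\omega^*}(\xx)$. We then check that the vertices of row $n$ with exit point in $[-m,m]$ fill the gap between $\varphi^{(0,m)}$ and $\varphi^{(m,0)}$.

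\section{Burke's property, recurrence of interfaces and duality}\label{sec:proofs}

\subsection{Burke's property}
The increments of $\bar L$ along the axes are the boundary weights, and the other values are determined by
\begin{equation}\label{recL}
\bar L(\xx+\dd)=\max\{\bar L(\xx+\ee_1),\bar L(\xx+\ee_2)\}+\bar W_{\xx+\dd}\,,\qquad\xx\in\ZZ_+^2\,.
\end{equation}
The \emph{increment} on the edge $\{\xx,\xx+\ee_i\}$ is $\bar L(\xx+\ee_i)-\bar L(\xx)$. A finite set $S\subseteq\ZZ_+^2$ is a \emph{lower set} if $\0\leq\yy\leq\xx\in S$ implies $\yy\in S$. Let $\sigma(S)$ be the down-right path that descends the vertical axis, follows the upper-right boundary of the union of the unit squares $\xx+[0,1]^2$, $\xx\in S$, and continues along the horizontal axis.

\begin{lem}[\cite{BaCaSe}]\label{lem:burke}
For each lower set $S$, the increments on $\sigma(S)$, the weights $Y_\xx$ with $\xx\in S$, and the weights $\bar W_{\xx+\dd}$ with $\xx\in\ZZ_+^2\setminus S$ are mutually independent. The increments are $\Exp(1/2)$ and these weights are $\Exp(1)$.
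\end{lem}

\begin{proof}
For $S=\emptyset$ this is the definition of $\bar\omega$. Suppose that it holds for $S$, and add one point $\xx$ so as to obtain another lower set. The bottom and left edges of $\xx+[0,1]^2$ lie on $\sigma(S)$. Call their increments $I$ and $J$, and put $W=\bar W_{\xx+\dd}$, $Y=Y_\xx=\min\{I,J\}$ and $D=I-J$. The new path uses the top and right edges instead. By \eqref{recL}, the only change in our list of variables is that
$$(I,J,W)=(Y+D^+,\,Y+D^-,\,W)\quad\mbox{becomes}\quad(W+D^+,\,W+D^-,\,Y)\,,$$
where $D^\pm=\max\{\pm D,0\}$. By lack of memory, $Y$ is $\Exp(1)$ and independent of $D$. Thus $Y$, $W$ and $D$ are independent, and exchanging $Y$ with $W$ preserves their joint law. The new triple therefore has the law of the old one. It is a function of the old one, so it is independent of the rest of the list.
\end{proof}

Three choices of $S$ give all that we need.
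\begin{itemize}
\item[(a)] \emph{The weights $Y_\xx$ are i.i.d.\ $\Exp(1)$.} Take $S=\{0,\dots,M\}^2$ with $M$ arbitrary.
\item[(b)] \emph{The path $\varphi^\xx-\xx$ has the law of $\varphi^{\0}$.} Take $S=\{0,\dots,M\}^2\setminus(\xx+\ZZ_+^2)$ with $M$ arbitrarily large. The increments on the sides of the quadrant $\xx+\ZZ_+^2$ and the weights in its interior then have the same joint law as when $\xx=\0$. By \eqref{recL}, so does the function $\bar L(\xx+\cdot)-\bar L(\xx)$ on $\ZZ_+^2$.
\item[(c)] \emph{The first $N$ steps of $\varphi^{(0,N)}$ are independent of the first $N$ steps of $\varphi^{(N,0)}$.} Take $S=\{0,\dots,N-1\}^2$. By \eqref{recL}, the former are determined by the increments on $\sigma(S)$ from $(0,2N)$ to $(N,N)$ and the weights $\bar W_\zz$ in $[1,N]\times[N+1,2N]$. The latter are determined by the increments from $(N,N)$ to $(2N,0)$ and the weights in $[N+1,2N]\times[1,N]$. These two families are disjoint.
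\end{itemize}

\subsection{Recurrence of competition interfaces}
Let
$$\Delta^\xx_k:=\varphi^\xx_k(1)-\varphi^\xx_k(2)$$
measure the displacement of the interface from the diagonal. If this could tend to $+\infty$, then by symmetry it could tend to $-\infty$. Two distant interfaces could then make opposite choices that force them to cross.

\begin{lem}\label{lem:rec}
Almost surely, for each $\xx\in\ZZ_+^2$, the sequence $(\Delta^\xx_k)_{k\geq0}$ takes some value infinitely often.
\end{lem}

\begin{proof}
Let $A^\pm_\xx$ be the event that $\Delta^\xx_k\to\pm\infty$. An integer sequence with steps $\pm1$ that takes every value finitely often tends to $+\infty$ or to $-\infty$, so it suffices to show that these events are null. By (b), and because the law of $\bar\omega$ is invariant under reflection in the diagonal, they all have the same probability $p$.

The vertices $\varphi^{(0,N)}_k$ and $\varphi^{(N,0)}_k$ lie on the same antidiagonal. The difference $\Delta^{(N,0)}_k-\Delta^{(0,N)}_k$ starts at $2N$ and has steps in $\{-2,0,2\}$. If it reaches $0$, the interfaces are at the same vertex and stay together. Hence it is never negative, and
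\begin{equation}\label{disjoint}
A^+_{(0,N)}\cap A^-_{(N,0)}=\emptyset\qquad\mbox{for all }N\geq1\,.
\end{equation}

Fix $\epsilon>0$. The events $A^\pm_{\0}$ lie in the $\sigma$-field generated by the steps of $\varphi^{\0}$. So there are $N\geq1$ and events $E^\pm_{\0}$, determined by the first $N$ steps, such that $\P(A^\pm_{\0}\,\triangle\,E^\pm_{\0})\leq\epsilon$. Let $E^\pm_\xx$ be the same events for the steps of $\varphi^\xx$. By (b), $\P(A^\pm_\xx\,\triangle\,E^\pm_\xx)\leq\epsilon$ for every $\xx$. Now (c) and \eqref{disjoint} give
$$p^2-2\epsilon\leq\P\big(E^+_{(0,N)}\big)\,\P\big(E^-_{(N,0)}\big)=\P\big(E^+_{(0,N)}\cap E^-_{(N,0)}\big)\leq2\epsilon\,.$$
Since $\epsilon$ is arbitrary, $p=0$.
\end{proof}

\subsection{Interfaces as semi-infinite geodesics}
By (a), the definition \eqref{limit} applies to the environment $\omega^*$ at every point of $\ZZ_+^2$.

\begin{lem}\label{lem:geo}
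Almost surely, $\varphi^\xx=\gamma_{\omega^*}(\xx)$ for all $\xx\in\ZZ_+^2$.
\end{lem}

\begin{proof}
By \eqref{defY}, every up-right path $(\xx_0,\dots,\xx_k)$ in $\ZZ_+^2$ satisfies
$$\sum_{i=0}^{k-1}Y_{\xx_i}\leq\sum_{i=0}^{k-1}\big(\bar L(\xx_{i+1})-\bar L(\xx_i)\big)=\bar L(\xx_k)-\bar L(\xx_0)\,,$$
with equality exactly when the path follows $\varphi^{\xx_0}$. Its passage time in $\omega^*$ differs from the sum on the left by $Y_{\xx_k}-Y_{\xx_0}$, which depends only on the endpoints. Therefore
$$\gamma_{\omega^*}(\xx,\varphi^\xx_k)=(\varphi^\xx_0,\dots,\varphi^\xx_k)\qquad\mbox{for all }k\,.$$
By Lemma \ref{lem:rec}, there is a random $j\in\ZZ$ such that $\varphi^\xx$ visits $\xx+(n+j,n)$ for infinitely many $n$. Along these $n$, the geodesics $\gamma_{\omega^*}(\xx,\xx+(n+j,n))$ converge to $\varphi^\xx$. They also converge to $\gamma_{\omega^*}(\xx)$, since \eqref{limit} holds for all $j$ at once.
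\end{proof}

\subsection{Proof of the duality formula}
What remains is deterministic. Fix $n>m>0$, and let $(a,n)$ and $(b,n)$ be the first vertices of row $n$ visited by $\varphi^{(0,m)}$ and $\varphi^{(m,0)}$, respectively. Both exist by Lemma \ref{lem:rec}, and both are entered from below.

\begin{lem}\label{lem:gap}
We have $a\leq b$ and $\{x\geq1:|Z(x,n)|\leq m\}=\{x\in\ZZ:a<x\leq b\}$.
\end{lem}

\begin{proof}
On the axes, $Z(k,0)=k$ and $Z(0,k)=-k$. By \eqref{recL}, the geodesic from $\0$ to $\yy+\dd$ arrives through the neighbor with the larger value of $\bar L$, which is the one that an interface at $\yy$ avoids. Thus
\begin{equation}\label{recZ}
Z(\yy+\dd)=\begin{cases}Z(\yy+\ee_1)&\mbox{if $\varphi^\yy_1=\yy+\ee_2$}\,,\\ Z(\yy+\ee_2)&\mbox{if $\varphi^\yy_1=\yy+\ee_1$}\,.\end{cases}
\end{equation}
It follows that $Z$ is nondecreasing to the right and nonincreasing upwards. Indeed, this is true on the axes, and by \eqref{recZ} it passes from the bottom and left edges of a unit square to the top and right edges.

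For a real number $t$, consider the following property of a vertex $\yy$:
\begin{equation}\label{sep}
Z(\yy+\ee_2)<t<Z(\yy+\ee_1)\,.
\end{equation}
It is inherited along interfaces. If the interface goes up from $\yy$, then monotonicity and \eqref{recZ} give
$$Z(\yy+2\ee_2)\leq Z(\yy+\ee_2)<t<Z(\yy+\ee_1)=Z(\yy+\dd)\,,$$
which contains \eqref{sep} for $\yy+\ee_2$. A step to the right is symmetric. The same display shows that at an upward step $Z(\yy+\ee_2)<t<Z(\yy+\dd)$.

By monotonicity, \eqref{sep} holds at $(0,m)$ with $t=-m-\frac12$, and at $(m,0)$ with $t=m+\frac12$. Following the two interfaces to their upward steps into row $n$, we find that
$$Z(a,n)<-m-\tfrac12<Z(a+1,n)\qquad\mbox{and}\qquad Z(b,n)<m+\tfrac12<Z(b+1,n)\,.$$
Since $a\geq0$ and $Z(\cdot,n)$ is nondecreasing and integer valued, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dual} and \ref{thm:path}]
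By Lemma \ref{lem:gap}, $\calZ_n([-m,m])=0$ if and only if $a=b$. If $a=b$, then $\varphi^{(0,m)}$ and $\varphi^{(m,0)}$ share the vertex $(a,n-1)$, so they meet below row $n$. Conversely, if they meet below row $n$, they coincide from then on and $a=b$. By Lemma \ref{lem:geo}, meeting below row $n$ means that $T_m(\omega^*)<n$. This proves \eqref{path} and, with (a), Theorem \ref{thm:path}. Since $T_m(\omega^*)$ has the law of $T_m$ by (a), taking probabilities gives \eqref{dual}.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Lower bounds for coalescence times}
Formula \eqref{dual} implies that
$$\P(T_m<n)\leq\P\big(|Z(n,n)|>m\big)\qquad\mbox{for }n>m>0\,.$$
By \cite[Theorem 2.2(a)]{BaCaSe} and symmetry, there is a constant $C$ such that $\P(|Z(n,n)|\geq sn^{2/3})\leq Cs^{-3}$ for all $s>0$ and $n\geq1$. Hence $\P(T_m<n)\leq Cn^2/m^3$, which gives Theorem 2 of \cite{Pi}. Theorem 3 of that paper combines the displayed inequality with the limit law of $n^{-2/3}Z(n,n)$. These deductions are Pimentel's, and they are unchanged by the new proof.

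\subsection{Scope of the method}
Lemma \ref{lem:geo} identifies all the interfaces simultaneously, and \eqref{path} holds for all $m$ and $n$ on one event of full probability. The duality therefore extends to joint distributions: $(T_m)_{m\geq1}$ has the law of the sequence
$$\big(\max\{n\geq1:\calZ_n([-m,m])\geq1\}\big)_{m\geq1}\,.$$
Here we also use that $T_m\geq m$ and $|Z(1,m)|\leq m$.

Like Theorem 1 of \cite{Pi}, our statements concern the diagonal direction, where the reflection used in Lemma \ref{lem:rec} is available. The longer approach of \cite{Se} covers every direction in the open quadrant. It also establishes the existence and coalescence of semi-infinite geodesics, which here, as in \cite{Pi}, belong to the definition of $T_m$.

\end{document}
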